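\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Xa}{\mathcal{X}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Bias and variance of geometric interacting jump particle models:\\ a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of the non asymptotic bias and variance theorem of Del Moral, Jacob, Lee, Murray and Peters for Feynman-Kac particle models with geometric interacting jumps. One argument covers reference processes in continuous and in discrete time. It combines an inequality for the quotient of two random variables with the fact that the local sampling variances telescope. No generator expansion and no fourth moment is needed. As a result, the estimates hold for all bounded measurable test functions, with no relation between the population size and the time step. We also restore a term that is missing from the original statement of the discrete time variance bound.
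\end{abstract}

\section{Introduction}

A Feynman-Kac measure is the law of a Markov process reweighted by the exponential of a path integral. Such measures describe conditional distributions in filtering and in rare event analysis, and ground states in quantum physics. Their particle approximations go by the names of particle filters, sequential Monte Carlo and diffusion Monte Carlo; see the books~\cite{dm2004,dm2013}.

On a time mesh of step $1/m$, resampling all $N$ particles at each step may create a variance of order $m/N$ per unit of time. Del Moral, Jacob, Lee, Murray and Peters~\cite{djlmp} study schemes in which a particle is resampled only with probability $O(1/m)$. For $N\geq m$, they show that the sampling bias and variance are $O(1/N)$ uniformly in $m$. Their proof starts from a second order decomposition of the error taken from~\cite{dhw}. The local variances are then expanded in powers of $1/m$ by means of generators and carr\'e du champ operators, which in continuous time requires a regular semigroup and a regular test function. Finally, the remainder is controlled by fourth moments, and this is where $N\geq m$ is used. Continuous and discrete time are treated separately.

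The proof given here uses none of these three steps. We follow the error and its square along the backward semigroup. At each step, the mean increments of both are bounded by the same local variance (lemma~\ref{lem-ratio}), so second moments suffice. We do not estimate the local variances one by one. Their sum over a unit of time telescopes, up to the effect of the selection (lemma~\ref{lem-tele}), whatever the reference process.

Both devices have antecedents. The backward interpolation is classical in discrete time; see~\cite{dg} and~\cite[chapter 7]{dm2004}. It also underlies~\cite{djlmp}. Lemma~\ref{lem-ratio} is the usual computation for self-normalized importance sampling. For particle systems with exponential jumps, the backward analysis is developed by Arnaudon and Del Moral~\cite{adm} and by Journel and Rousset~\cite{jr}. The latter article is the closest to ours in method. It simplifies earlier work of Rousset~\cite{rousset}, at the price of carr\'e du champ bounds that~\cite{rousset} avoids. Lemma~\ref{lem-tele} is an elementary discrete counterpart of an idea used for Fleming-Viot systems by C\'erou, Delyon, Guyader and Rousset~\cite{cdgr}, building on Villemonais~\cite{villemonais}: the quadratic variation can be read off the empirical mean of the squared test function. On the side of time discretization, Journel and Monmarch\'e~\cite{jm} treat killed diffusions on the torus by coupling, and Chopin, Singh, Soto and Vihola~\cite{cssv} study the limit of fine meshes with $N$ fixed. Our contribution is to combine the two devices directly on the mesh, where they require no stochastic calculus.

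Let us fix some notation. The state space $E$ is Polish, and $\Ba_b(E)$ is the space of bounded Borel functions, with uniform norm $\|f\|$ and oscillation $\osc(f)=\sup f-\inf f$. We write $\mu(f)=\int f\,d\mu$ and $Q(f)(x)=\int Q(x,dy)f(y)$. For a Markov kernel $P$, the Dobrushin coefficient is $\beta(P)=\sup\{\osc(P(f)):\osc(f)\leq1\}\leq1$. For $G>0$ we set $\Psi_G(\mu)(f)=\mu(Gf)/\mu(G)$. The $L^2$ norm of a random variable is written $\|\cdot\|_2$. References to statements in~\cite{djlmp} follow its arXiv version.

\section{Description of the models}

\subsection{Feynman-Kac models}

Let $\Xa_t$ be a c\`adl\`ag Markov process in $E$. Let $\Va_t(x)$ be a Borel function of $(t,x)$, bounded on bounded time intervals. Given an integer $m\geq1$, put $t_p=p/m$. For a bounded measurable path functional $F$, define
\begin{align*}
\Lambda_t(F)&=\EE\Big(F(\Xa_{[0,t]})\exp\int_0^t\Va_s(\Xa_s)\,ds\Big),\\
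\Lambda^{(m)}_{t_n}(F)&=\EE\Big(F(\Xa_{[0,t_n]})\exp\frac1m\sum_{0\leq p<n}\Va_{t_p}(\Xa_{t_p})\Big).
\end{align*}
Normalizing these measures gives probabilities $\QQ_t$ and $\QQ^{(m)}_{t_n}$, whose terminal marginals are denoted by $\mu_t$ and $\mu^{(m)}_{t_n}$. Two situations are considered in~\cite{djlmp}.

\begin{itemize}
\item \textbf{Case (D).} Here $\Xa_t=X_{\lfloor t\rfloor}$ for a Markov chain $X_k$, and $\Va_t=\log G_{\lfloor t\rfloor}$ with each $\log G_k$ bounded. For integers $k\leq n$ we set
\[
Q_{k,n}(f)(x)=\EE\Big(f(X_n)\prod_{k\leq l<n}G_l(X_l)\;\Big|\;X_k=x\Big),
\]
\[
P_{k,n}(f)=\frac{Q_{k,n}(f)}{Q_{k,n}(1)},\qquad
g_{k,n}=\sup_{x,y}\frac{Q_{k,n}(1)(x)}{Q_{k,n}(1)(y)},\qquad
\eta_n(f)=\frac{\mu_0Q_{0,n}(f)}{\mu_0Q_{0,n}(1)}.
\]

\item \textbf{Case (C).} Here $\Xa_t$ has generators $L_t$ on a domain $D(L)\subset\Ba_b(E)$, and $\Va\in\mathcal{C}^1(\RR_+,D(L))$. From the regularity conditions of~\cite{djlmp} we keep only Dynkin's formula for the potential. With $W_s=(\partial_s+L_s)(\Va_s)(\Xa_s)$, it reads
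\begin{equation}\label{dynkin}
Z_t:=\Va_t(\Xa_t)-\Va_0(\Xa_0)-\int_0^tW_s\,ds\ \text{ is a martingale},\qquad
\ell_t:=\Big\|\int_0^t|W_s|\,ds\Big\|_2<\infty .
\end{equation}
In the setting of~\cite{djlmp}, the process $W$ is even bounded on bounded time intervals.
\end{itemize}

\subsection{Mean field particle models}

Let $\Ma_p$ be the transition kernel of $\Xa$ from time $t_{p-1}$ to time $t_p$, and let
\[
\Ga_p=\exp\big((\Va_{t_p}-\inf\Va_{t_p})/m\big)\geq1 .
\]
Subtracting the infimum has no effect on $\Psi_{\Ga_p}$. We are given Markov selection kernels $\Sa_{p,\mu}$ and finite constants $\lambda_k$, independent of $m$, such that for every probability measure $\mu$ and every $\varphi\in\Ba_b(E)$,
\begin{align}
\mu\Sa_{p,\mu}&=\Psi_{\Ga_p}(\mu),\label{transport}\\
\|\Sa_{p,\mu}(\varphi)-\varphi\|&\leq\lambda_k\osc(\varphi)/m\qquad\text{when }k\leq t_p<k+1.\label{rate}
\end{align}
In place of (\ref{rate}), the article~\cite{djlmp} assumes an expansion $\Sa_{p,\mu}=Id+\widehat L_{t_p,\mu}/m+\widehat R_{t_p,\mu}/m^2$. The jump generator $\widehat L$ and the remainder $\widehat R$ are used there as bounded operators, uniformly in $m$, in $\mu$ and over bounded time intervals. Adding their bounds gives (\ref{rate}).

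The three examples of~\cite{djlmp} can be written, with $G=e^{\Va_{t_p}/m}$, as
\[
\Sa_{p,\mu}(\varphi)(x)=\varphi(x)+\frac1{\mu(G)}\int[\varphi(y)-\varphi(x)]\,J(x,y)\,\mu(dy).
\]
\begin{itemize}
\item \textbf{Case 1.} $\Va\leq0$ and $J(x,y)=(1-G(x))\,G(y)$.
\item \textbf{Case 2.} $\Va\geq0$ and $J(x,y)=G(y)-1$.
\item \textbf{Case 3.} $J(x,y)=(G(y)-G(x))_+$.
\end{itemize}
In each of them, the inequality $1-e^{-u}\leq u$ gives $J(x,y)\leq 2\|\Va_{t_p}\|\,G(y)/m$. So (\ref{rate}) holds with $\lambda_k=2\sup_{k\leq s<k+1}\|\Va_s\|$.

The particle system starts from $N$ independent samples $\xi_0^1,\ldots,\xi_0^N$ of $\mu_0$. Given the past, the particles $\xi^i_p$ at time $t_p$ are independent, with laws
\[
(\Sa_{p-1,\mu^N_{t_{p-1}}}\Ma_p)(\xi^i_{p-1},\cdot),\qquad\text{where}\quad
\mu^N_{t_p}=\frac1N\sum_{1\leq i\leq N}\delta_{\xi^i_p}.
\]

\section{Statement of the main results}

The first result measures the effect of the mesh. It is theorem 3.1 of~\cite{djlmp}, with an explicit constant.

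\begin{theo}\label{theo-mesh}
In case \textbf{(D)} we have $\Lambda^{(m)}_{t_n}=\Lambda_{t_n}$, and $\mu^{(m)}_n=\mu_n=\eta_n$ at integer times. In case \textbf{(C)}, for $t=t_n$ and any bounded measurable $F$,
\[
|\Lambda^{(m)}_t(F)-\Lambda_t(F)|\leq d_t\,\|F\|/m
\quad\text{and}\quad
|\QQ^{(m)}_t(F)-\QQ_t(F)|\leq d_t\,\osc(F)/m,
\]
where $d_t=2(v_t+\ell_t)e^{2tv_t}$ and $v_t=\sup_{s\leq t}\|\Va_s\|$.
\end{theo}

The second is the bias and variance theorem, theorem 3.2 of~\cite{djlmp}.

\begin{theo}\label{theo-main}
Assume (\ref{transport}) and (\ref{rate}). Let $N,m\geq1$ and $n\geq0$, and let $f\in\Ba_b(E)$ satisfy $\osc(f)\leq1$.

In case \textbf{(C)} there is a finite constant $c_{t_n}$, depending only on $t_n$ and on the model, such that
\[
\big|\EE\,\mu^N_{t_n}(f)-\mu_{t_n}(f)\big|\leq c_{t_n}\Big[\frac1N+\frac1m\Big],\qquad
\EE\big([\mu^N_{t_n}(f)-\mu_{t_n}(f)]^2\big)\leq c_{t_n}\Big[\frac1N+\frac1{m^2}\Big].
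\]

In case \textbf{(D)}, at the integer time $n$,
\[
N\,\big|\EE\,\mu^N_n(f)-\eta_n(f)\big|\leq a(n),\qquad
N\,\EE\big([\mu^N_n(f)-\eta_n(f)]^2\big)\leq\frac14+a(n),
\]
with
\[
a(n)=c\sum_{0\leq k<n}g_{k,n}^2\,g_{k,k+1}^2\,(\|\log G_k\|\vee1)^2\,\beta(P_{k,n}).
\]
One may take $c=130$ in cases 1, 2 and 3. In general one may take $c=50+40\lambda^\star$, for any $\lambda^\star\geq0$ such that $\lambda_k\leq\lambda^\star(\|\log G_k\|\vee1)^2$ for all $k<n$.
\end{theo}

The statement in~\cite{djlmp} assumes $N\geq m$, and $f\in D(L)$ in case \textbf{(C)}. In case \textbf{(D)} it has cubes of the ratios $g\geq1$ where we have squares, and its variance bound is $a(n)(1+a(n)/N)$.

That last bound needs a correction. As printed, with a sum over $k<n$, it is false: the sum can vanish while $N$ times the variance equals $1/4$. The proof in~\cite[section 6.2]{djlmp} produces a sum over $k\leq n$, whose last term is dropped at the end. Our $1/4$ replaces this term, so theorem~\ref{theo-main} implies the corrected bound. Note also that, for abstract selection kernels, $c$ must depend on the jump rates. Both points are checked in section~\ref{sec-examples}.

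Section~\ref{sec-backward} estimates the sampling error for an arbitrary reference process. Section~\ref{sec-cases} deduces theorem~\ref{theo-main}. The proof of theorem~\ref{theo-mesh}, which involves no particles, is in the appendix.

\section{Backward decompositions}\label{sec-backward}

In this section we assume only (\ref{transport}) and (\ref{rate}). We fix $N$, $m$, $n$, and a function $f$ with $\osc(f)\leq1$.

\subsection{Feynman-Kac semigroups}

Define operators on the mesh by $\Qa_{n,n}=Id$ and $\Qa_{p-1,n}(\varphi)=\Ga_{p-1}\,\Ma_p\Qa_{p,n}(\varphi)$, and set
\[
H_p=\Qa_{p,n}(1),\qquad \Pa_{p,n}(\varphi)=\Qa_{p,n}(\varphi)/H_p .
\]
For each integer $0\leq k<t_n$, the block $I_k=\{p<n: k\leq t_p<k+1\}$ consists of at most $m$ consecutive indices. We attach to it the constants
\[
\beta_k=\max_{p\in I_k}\beta(\Pa_{p,n}),\qquad
\rho_k=\sup_{p,q\in I_k}\,\sup_{x,y}\frac{H_p(x)}{H_q(y)},\qquad
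\kappa_k=1+4\lambda_k+2w_k,
\]
where $w_k=\sup_{k\leq s<k+1}\osc(\Va_s)$.

\begin{prop}\label{prop-main}
We have
\begin{align*}
N\,\big|\EE\,\mu^N_{t_n}(f)-\mu^{(m)}_{t_n}(f)\big|&\leq3\sum_{0\leq k<t_n}\kappa_k\,\rho_k^2\,\beta_k,\\
N\,\EE\big([\mu^N_{t_n}(f)-\mu^{(m)}_{t_n}(f)]^2\big)&\leq\frac14+10\sum_{0\leq k<t_n}\kappa_k\,\rho_k^2\,\beta_k^2 .
\end{align*}
\end{prop}

For the proof, consider the error made by running the particles up to time $t_p$ and the exact flow afterwards:
\[
\varepsilon_p=\frac{\mu^N_{t_p}(h_p)}{\mu^N_{t_p}(H_p)},\qquad\text{where}\quad
h_p=\Qa_{p,n}\big(f-\mu^{(m)}_{t_n}(f)\big).
\]
Thus $\varepsilon_n=\mu^N_{t_n}(f)-\mu^{(m)}_{t_n}(f)$. We put $\varepsilon_{-1}=0$.

By the Markov property, $\mu^{(m)}_{t_p}\Qa_{p,n}$ is proportional to $\mu^{(m)}_{t_n}$, so that $\mu^{(m)}_{t_p}(h_p)=0$. Hence the function $h_p/H_p=\Pa_{p,n}(f)-\mu^{(m)}_{t_n}(f)$ has mean zero under $\Psi_{H_p}(\mu^{(m)}_{t_p})$. It is therefore bounded by its oscillation, and
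\begin{equation}\label{cone}
|h_p|\leq\beta_k\,H_p\qquad\text{for }p\in I_k .
\end{equation}

Write $\EE_{p-1}$ and $\Var_{p-1}$ for the mean and variance given the particles up to time $t_{p-1}$, with no conditioning when $p=0$. Both sequences $\psi=h$ and $\psi=H$ satisfy $\psi_{p-1}=\Ga_{p-1}\Ma_p(\psi_p)$. So for $p\geq1$, (\ref{transport}) gives
\[
\EE_{p-1}\,\mu^N_{t_p}(\psi_p)=\Psi_{\Ga_{p-1}}(\mu^N_{t_{p-1}})\Ma_p(\psi_p)
=\frac{\mu^N_{t_{p-1}}(\psi_{p-1})}{\mu^N_{t_{p-1}}(\Ga_{p-1})}.
\]
The denominator is the same for $h$ and for $H$, whence
\begin{equation}\label{quotient}
\varepsilon_{p-1}=\frac{\EE_{p-1}\,\mu^N_{t_p}(h_p)}{\EE_{p-1}\,\mu^N_{t_p}(H_p)}.
\end{equation}
This also holds for $p=0$, because $\mu_0(h_0)=0$. In words, $\varepsilon_p$ is a quotient and $\varepsilon_{p-1}$ is the quotient of the conditional means.

\subsection{Local sampling errors}

\begin{lem}\label{lem-ratio}
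Let $A$ and $B$ be bounded random variables with $B\geq1$ and $|A|\leq B$. Put $R=A/B$, $r=\EE A/\EE B$ and $\sigma^2=\Var A+\Var B$. Then
\[
|\EE R-r|\leq\sqrt2\,\sigma^2\qquad\text{and}\qquad \EE(R^2)-r^2\leq5\,\sigma^2 .
\]
\end{lem}

\begin{proof}
We have $(R-r)B=(A-\EE A)-r(B-\EE B)$. Since $|r|\leq1\leq B$, this gives $\EE([R-r]^2)\leq2\sigma^2$. The same identity shows that $(R-r)B$ is centered, that is,
\[
\EE(R-r)\,\EE B=-\EE\big((R-r)(B-\EE B)\big).
\]
The first bound follows from the Cauchy-Schwarz inequality and $\EE B\geq1$. Finally,
\[
\EE(R^2)-r^2=\EE([R-r]^2)+2r\,\EE(R-r)\leq(2+2\sqrt2)\,\sigma^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-tele}
Let $(\psi_p)_{p\in I_k}$ be deterministic functions with $\|\psi_p\|\leq C$, such that $\psi_{p-1}=\Ga_{p-1}\Ma_p(\psi_p)$ whenever $p-1$ and $p$ are in $I_k$. Then
\[
N\sum_{p\in I_k}\EE\big(\Var_{p-1}\mu^N_{t_p}(\psi_p)\big)\leq\kappa_k\,C^2 .
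\]
\end{lem}

\begin{proof}
Write $I_k=\{a,\ldots,b\}$ and $s_p=\EE\,\mu^N_{t_p}(\psi_p^2)$. The particles are conditionally independent, so
\[
u_p:=N\,\EE\big(\Var_{p-1}\mu^N_{t_p}(\psi_p)\big)
=s_p-\frac1N\sum_{1\leq i\leq N}\EE\Big(\big[\EE_{p-1}\psi_p(\xi^i_p)\big]^2\Big).
\]
In particular $u_a\leq s_a$. For $a<p\leq b$ we have $\EE_{p-1}\psi_p(\xi^i_p)=\Sa\Ma_p(\psi_p)(\xi^i_{p-1})$, where $\Sa=\Sa_{p-1,\mu^N_{t_{p-1}}}$. By (\ref{rate}) and the recursion for $\psi$,
\[
\|\Sa\Ma_p(\psi_p)-\Ma_p(\psi_p)\|\leq\frac{2\lambda_kC}m,\qquad
\|\Ma_p(\psi_p)-\psi_{p-1}\|=\|(1-1/\Ga_{p-1})\,\psi_{p-1}\|\leq\frac{w_kC}m .
\]
The numbers $\EE_{p-1}\psi_p(\xi^i_p)$ and $\psi_{p-1}(\xi^i_{p-1})$ thus lie in $[-C,C]$ and differ by at most $(2\lambda_k+w_k)C/m$. Their squares differ by at most $2C$ times this amount, and therefore
\[
u_p\leq s_p-s_{p-1}+(4\lambda_k+2w_k)\,C^2/m .
\]
Summing over the block gives $\sum_{p\in I_k}u_p\leq s_b+(4\lambda_k+2w_k)C^2\leq\kappa_kC^2$.
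\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-main}]
We bound the terms of the sums
\[
\EE\,\varepsilon_n=\sum_{0\leq p\leq n}\EE(\varepsilon_p-\varepsilon_{p-1})
\qquad\text{and}\qquad
\EE(\varepsilon_n^2)=\sum_{0\leq p\leq n}\EE(\varepsilon_p^2-\varepsilon_{p-1}^2).
\]
Since $H_n=1$, (\ref{quotient}) gives $\varepsilon_{n-1}=\EE_{n-1}\varepsilon_n$. So the term $p=n$ is zero in the first sum, and equals $\EE(\Var_{n-1}\mu^N_{t_n}(f))\leq1/(4N)$ in the second.

The other indices belong to the blocks $I_k$. If $\beta_k=0$, then $\varepsilon_p=\varepsilon_{p-1}=0$ for $p\in I_k$, by (\ref{cone}) and (\ref{quotient}). Otherwise let $z=\min_{p\in I_k}\inf H_p$, and for $p\in I_k$ set
\[
A_p=\mu^N_{t_p}\Big(\frac{h_p}{\beta_kz}\Big),\qquad
B_p=\mu^N_{t_p}\Big(\frac{H_p}{z}\Big),\qquad
\sigma_p^2=\Var_{p-1}A_p+\Var_{p-1}B_p .
\]
Then $B_p\geq1$, and $|A_p|\leq B_p$ by (\ref{cone}). We apply lemma~\ref{lem-ratio} conditionally on the past. By (\ref{quotient}) we have $R=\varepsilon_p/\beta_k$ and $r=\varepsilon_{p-1}/\beta_k$, so that
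\[
|\EE(\varepsilon_p-\varepsilon_{p-1})|\leq\sqrt2\,\beta_k\,\EE(\sigma_p^2)
\qquad\text{and}\qquad
\EE(\varepsilon_p^2-\varepsilon_{p-1}^2)\leq5\,\beta_k^2\,\EE(\sigma_p^2).
\]
The functions $h_p/(\beta_kz)$ and $H_p/z$ satisfy the hypotheses of lemma~\ref{lem-tele} with $C=\rho_k$. Hence $\sum_{p\in I_k}\EE(\sigma_p^2)\leq2\kappa_k\rho_k^2/N$. Summing over $k$ gives both estimates.
\end{proof}

\section{Bias and variance estimates}\label{sec-cases}

To obtain theorem~\ref{theo-main}, it remains to bound the constants of proposition~\ref{prop-main}.

\subsection{Continuous time models}

Let $t=t_n$. We have $\beta_k\leq1$ and $1\leq H_p\leq\exp(\sum_{k<t}w_k)$. Both right hand sides in proposition~\ref{prop-main} are thus at most
\[
b_t=\frac14+10\,\exp\Big(2\sum_{0\leq k<t}w_k\Big)\sum_{0\leq k<t}\kappa_k,
\]
which depends on neither $m$ nor $N$. Theorem~\ref{theo-mesh} gives $|\mu^{(m)}_t(f)-\mu_t(f)|\leq d_t/m$. The bias is therefore at most $b_t/N+d_t/m$, and the mean square error is at most $2b_t/N+2d_t^2/m^2$. This proves theorem~\ref{theo-main} in case \textbf{(C)}.\qed

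\subsection{Discrete time models}

We apply proposition~\ref{prop-main} with terminal index $nm$, for which $\mu^{(m)}_{t_{nm}}=\eta_n$ by theorem~\ref{theo-mesh}. Let $p=km+j$ with $0\leq k<n$ and $0\leq j<m$. The reference process does not move between times $k$ and $t_p$, so
\[
\Qa_{p,nm}(\varphi)=\Big(\frac{G_k}{\inf G_k}\Big)^{-j/m}\,
\frac{Q_{k,n}(\varphi)}{\prod_{k\leq l<n}\inf G_l}.
\]
The first factor lies between $1/g_{k,k+1}$ and $1$, because $g_{k,k+1}=\sup G_k/\inf G_k$. Moreover $w_k\leq2\|\log G_k\|$. It follows that
\[
\beta_k=\beta(P_{k,n}),\qquad
\rho_k\leq g_{k,n}\,g_{k,k+1},\qquad
\kappa_k\leq(5+4\lambda^\star)(\|\log G_k\|\vee1)^2 .
\]
Since $\beta_k^2\leq\beta_k$, both estimates hold with $c=50+40\lambda^\star$. In cases 1, 2 and 3 we can take $\lambda^\star=2$. This proves theorem~\ref{theo-main} in case \textbf{(D)}.\qed

\begin{rem}
Proposition~\ref{prop-main} also gives estimates that are uniform in the time horizon, in both cases. Suppose that $\sup_k\kappa_k<\infty$. Suppose also that $\sup H_p\leq g\inf H_p$ and $\beta(\Pa_{p,n})\leq Ce^{-\alpha(t_n-t_p)}$, with positive constants $g,C,\alpha$ independent of $p$, $n$ and $m$. If $b=\max I_k$, then $\inf H_b\leq H_p\leq e^{w_k}\sup H_b$ for $p\in I_k$. Thus $\rho_k\leq ge^{w_k}$, and $\beta_k\leq Ce^{-\alpha(t_n-k-1)}$. The bias and the mean square error of $\mu^N_{t_n}(f)$ around $\mu^{(m)}_{t_n}(f)$ are then $O(1/N)$, uniformly in $n$ and $m$.
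\end{rem}

\section{Appendix}

\subsection{Proof of theorem~\ref{theo-mesh}}

Put $t=t_n$ and $U_s=\Va_s(\Xa_s)$. The exponents in $\Lambda_t$ and $\Lambda^{(m)}_t$ differ by
\[
\Delta=\int_0^tU_s\,ds-\frac1m\sum_{0\leq p<n}U_{t_p}
=\frac1m\int_0^1\sum_{0\leq p<n}\big(U_{t_p+\theta/m}-U_{t_p}\big)\,d\theta .
\]
In case \textbf{(D)}, $U$ is constant on each interval $[t_p,t_{p+1})$, so $\Delta=0$. At an integer time $n$ the common weight is $\prod_{k<n}G_k(X_k)$, which gives $\mu^{(m)}_n=\mu_n=\eta_n$.

In case \textbf{(C)} we split $U$ into drift and martingale, as is done in~\cite{djlmp}. By (\ref{dynkin}), $U_s=U_0+\int_0^sW_r\,dr+Z_s$ and $\|Z_t\|_2\leq2v_t+\ell_t$. Fix $\theta\in[0,1]$. The intervals $(t_p,t_p+\theta/m]$ are disjoint, so the drift contributes at most $\ell_t$ to the $L^2$ norm of the sum over $p$. The increments of $Z$ over disjoint intervals are orthogonal, so the martingale contributes at most $\|Z_t\|_2$. Integrating over $\theta$, we get
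\[
\EE|\Delta|\leq2(v_t+\ell_t)/m .
\]
Both exponents lie in $[-tv_t,tv_t]$. Hence $|\Lambda^{(m)}_t(F)-\Lambda_t(F)|\leq e^{tv_t}\|F\|\,\EE|\Delta|$, which gives the first estimate. The second follows from the identity
\[
\QQ^{(m)}_t(F)-\QQ_t(F)=\frac{(\Lambda^{(m)}_t-\Lambda_t)\big(F-\QQ_t(F)\big)}{\Lambda^{(m)}_t(1)},
\]
since $\Lambda^{(m)}_t(1)\geq e^{-tv_t}$ and $\|F-\QQ_t(F)\|\leq\osc(F)$.\qed

\subsection{Two examples concerning the constants}\label{sec-examples}

In both examples we are in case \textbf{(D)}, with $E=\{0,1\}$, $f(x)=x$, $G_k=1$ and $\mu_0$ uniform.

\begin{itemize}
\item \emph{The term $1/4$ cannot be removed or lowered.} Let the $X_k$ be independent and uniform. Use the selection of case 1, which here is the identity. Then $\beta(P_{k,n})=0$ for every $k<n$, so $a(n)=0$. The particles at time $n$ are independent fair bits, so $N\,\EE([\mu^N_n(f)-\eta_n(f)]^2)=1/4$.

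\item \emph{The constant $c$ must depend on the jump rates.} Let $X_1=X_0$. Given an integer $\lambda\geq1$, let $\Sa_{p,\mu}(x,\cdot)=(1-\pi)\delta_x+\pi\mu$ with $\pi=1\wedge(\lambda/m)$. These kernels satisfy (\ref{transport}) and the expansion assumed in~\cite{djlmp}. For $N=m=\lambda$, the particles perform $N$ rounds of multinomial resampling by time $1$. Let $Y$ be the proportion of ones. The initial sampling and each round multiply $\EE(Y(1-Y))$ by $1-1/N$. Thus
\[
N\,\EE\big([\mu^N_1(f)-\eta_1(f)]^2\big)=\frac N4\Big(1-\big(1-\tfrac1N\big)^{N+1}\Big)\geq\frac\lambda8,
\]
while $a(1)=c$.
\end{itemize}

\end{document}
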